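\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Monodromy and the rationality of unit-root $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth curve over a finite field and let $U$ be the unit-root part, assumed to have rank one, of an overconvergent $F$-isocrystal on $X$. Dwork conjectured, and Wan proved, that the functions $L(U^k,s)$ are $p$-adically meromorphic. They are rational when $U$ has finite local monodromy. We prove a strong converse: if $U$ has infinite local monodromy, then for all but finitely many integers $k$ the function $L(U^k,s)$ is not rational, and in fact satisfies no algebraic differential equation. Nothing is assumed about the ambient $F$-isocrystal or its monodromy group. We deduce a criterion for overconvergence in any rank in terms of $L$-functions, and we prove a version of the theorem in every dimension.
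\end{abstract}

\section{Introduction}

\subsection{Overconvergence and $L$-functions}

Let $X$ be a smooth geometrically connected variety over $\F_q$. We work with $F$-isocrystals for the $q$-power Frobenius, with coefficients in a finite extension $K$ of $\Q_p$ whose residue field is $\F_q$. The fibre of an $F$-isocrystal $E$ at $x\in X(\F_{q^m})$ carries a linear Frobenius $F_x$, and
\[ L(E,s)=\exp\Big(\sum_{m\geq 1}\frac{s^m}{m}\sum_{x\in X(\F_{q^m})}\Tr(F_x\mid E)\Big). \]
If $E$ is overconvergent then $L(E,s)$ is rational. For a unit-root $F$-isocrystal on a curve, Crew \cite{Crew} and Tsuzuki \cite{Tsuzuki} showed that overconvergence amounts to finiteness of the local monodromy of the associated representation of $\pi_1(X)$.

The unit-root part of an overconvergent $F$-isocrystal usually has infinite local monodromy. Dwork and Sperber \cite{DS} showed that it still has logarithmic decay. Kramer-Miller \cite{KM} interpreted the rate of decay through the growth of the higher ramification groups. One of his motivations was the distribution of Frobenius elements. In the overconvergent case this is governed by finite-dimensional cohomology, by way of the trace formula and the Euler--Poincar\'e formula. One would like to know whether any such finite description survives when the monodromy is infinite. Equivalently, one asks whether the $L$-function can still be rational.

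Dwork \cite{Dwork2} conjectured that unit-root $L$-functions are meromorphic on $\C_p$. Wan proved this in \cite{Wan1,Wan2,Wan3}, by reducing it to the powers of a rank one unit-root part, twisted by an overconvergent $F$-isocrystal. Grosse-Kl\"onne \cite{GK} extended the rank one case to all continuous weights. The closest earlier work on rationality is that of Liu and Wan \cite{LW}. Using the eigencurve, they showed that for suitable $p$-adic weights the unit-root $L$-function of the universal elliptic curve has infinitely many poles. In the setting of $\Z_p$-towers, Wan asks whether a character of infinite order can ever have a rational $L$-function \cite[Section 6]{Wan4}.

In this article we decide the question for the rank one $L$-functions in Dwork's conjecture on a curve, apart from finitely many exponents in each family.

\subsection{Rationality and finite monodromy}

\begin{definition}
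A convergent $F$-isocrystal $U$ of rank one on $X$ is \emph{geometric} if it is a subobject of an overconvergent $F$-isocrystal $M$ such that, at every point of $X$, all slopes of $M/U$ are larger than the slope of $U$.
\end{definition}

A constant twist of $U$ is unit-root, and so corresponds to a character of $\pi_1(X)$. By the local or geometric monodromy of $U$ we mean that of this character. We write $U^k$ for $U^{\otimes k}$, where $k\in\Z$.

\subsubsection{Curves}

\begin{theorem}\label{main}
Let $X$ be a curve and let $U$ be geometric. Fix any absolutely irreducible overconvergent $F$-isocrystal $N$ on $X$, for instance the trivial one. The following are equivalent.
\begin{enumerate}
\item $U$ has finite local monodromy.
\item $U$ is overconvergent.
\item $L(N\otimes U^k,s)$ is rational for every integer $k$.
\item $L(N\otimes U^k,s)$ is rational for infinitely many integers $k$.
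\end{enumerate}
If these conditions fail, then for all but finitely many $k$ the function $L(N\otimes U^k,s)$ has infinitely many zeros or poles and satisfies no algebraic differential equation over $\C_p(s)$.
\end{theorem}

Thus no theory of finite-dimensional cohomology with a trace formula can admit all powers of $U$ as coefficients, unless $U$ is already overconvergent. Taking for $N$ the powers of the torsion part of the character of $U$, we also obtain an answer to Wan's question at integer weights: in a ramified $\Z_p$-tower coming from algebraic geometry, only finitely many integer weights have a rational $L$-function.

Passing to determinants gives a criterion in any rank.

\begin{corollary}\label{any rank}
Let $M$ be an overconvergent $F$-isocrystal with constant Newton polygon on a curve, and let $V$ be a step of its slope filtration. Then $V$ is overconvergent if and only if $L((\det V)^k,s)$ is rational for infinitely many $k$.
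\end{corollary}

The proof also locates some of the zeros and poles. Let $v$ be the valuation on $\C_p$ with $v(q)=1$. By a \emph{root} of a meromorphic function we mean a reciprocal zero or a reciprocal pole $\beta$, and its \emph{slope} is $v(\beta)$.

\begin{theorem}\label{slopes}
In the setting of Theorem \ref{main}, suppose that $U$ is unit-root and has infinite local monodromy. Let $\lambda\in\R$ and $\epsilon>0$. For all sufficiently large $k$, the function $L(N\otimes U^k,s)$ has a root with slope in the interval $(\lambda,\epsilon k)$.
\end{theorem}

\subsubsection{Higher dimensions}

Theorem \ref{main} does not extend verbatim to higher dimensions. The external product of $U$ with Dwork's exponential $F$-isocrystal on $\mathbb{A}^1$ is geometric, and its $k$-th power has $L$-function $1$ whenever $p\nmid k$. The next theorem says that all infinite families of exceptions fill out residue classes in this way.

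\begin{theorem}\label{higher}
Let $X$ have any dimension and let $U$ be geometric. There is an integer $e\geq 1$ such that, for every absolutely irreducible overconvergent $N$ and every $a\in \Z/e\Z$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The functions $L(N\otimes U^k,s)$ with $k\equiv a \bmod e$ are all rational, of bounded degree.
\item[(ii)] For all but finitely many $k\equiv a\bmod e$, the function $L(N\otimes U^k,s)$ has infinitely many zeros or poles and satisfies no algebraic differential equation over $\C_p(s)$.
\end{enumerate}
When $N$ is trivial and $a=0$, case (i) occurs if and only if $U$ has finite geometric monodromy.
\end{theorem}

\subsection{Outline of article}

The proof starts from an observation that underlies Wan's limiting method \cite{Wan1} and is analogous to Coleman's classicality theorem \cite{Coleman}. Up to a slope proportional to $k$, the roots of $L(U^k,s)$ are roots of the $k$-th moment $L$-function of $M$. They are therefore Weil numbers. If $L(U^k,s)$ is rational we may apply complex conjugation to it. This exchanges the smallest and largest slopes of $M$, and it forces all these Weil numbers to have bounded slope. So a rational $L(U^k,s)$ has a long gap in its slopes. By the subspace theorem, such gaps can occur for infinitely many $k$ only if a universal $L$-function, with coefficients in a group ring, is rational. On a curve this is ruled out by the growth of the conductors in the tower cut out by $U$.

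Section \ref{section L} collects the results on meromorphy and weights that we use. Section \ref{section gap} establishes the gap, and Section \ref{section universal} treats the universal $L$-function. The results on curves are proved in Section \ref{section curves}, and Theorem \ref{higher} is proved in Section \ref{section higher}.

\subsection{Remaining questions}

Because of the subspace theorem, our bound on the exceptional $k$ is ineffective. In particular we do not decide the case $k=1$. On a curve we expect $k=0$ to be the only exception. We do not show that the zeros and the poles are separately infinite in number. Finally, when $V$ has higher rank our results concern the powers of $\det V$. They do not cover Dwork's $k$-th power $L$-functions of $V$ itself, for which we have no substitute for the uniform bound in Proposition \ref{uniform}.

\section{Unit-root $L$-functions}\label{section L}

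Let $d=\dim X$, let $U\subset M$ be geometric, and let $N$ be absolutely irreducible and overconvergent. We fix an embedding $\Qbar\subset\Qbar_p$ and put
\[ L_k(s)=L(N\otimes U^k,s). \]
Twisting $M$ or $N$ by a constant only rescales the variable $s$ in each $L_k$. We may therefore assume that $U$ is unit-root. Write $u(x)$ for the eigenvalue of $F_x$ on $U$, and also write $u$ for the character of $\pi_1(X)$ taking these values on Frobenius elements.

Only finitely many Newton polygons occur for $M$ \cite{Katz}. Hence there is $\gamma>0$ such that for $x\in X(\F_{q^m})$ every eigenvalue of $F_x$ on $M/U$ has valuation at least $\gamma m$.

\subsection{Meromorphic continuation}

A meromorphic function $f$ on $\C_p$ with $f(0)=1$ has a factorization $f=\prod_\beta(1-\beta s)^{-r_\beta}$ over its roots. Here $r_\beta\in\Z$, and only finitely many roots have slope below any given bound. We count $\beta$ with multiplicity $|r_\beta|$.

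\begin{proposition}[Wan]\label{uniform}
Each $L_k$ is meromorphic on $\C_p$. For every $\lambda\in\R$ there is an integer $D(\lambda)$ such that, for all $k\in\Z$, the function $L_k$ has at most $D(\lambda)$ roots of slope $\leq\lambda$.
\end{proposition}

\begin{proof}
We use \cite[Theorem 1.6]{Wan2}, whose proof is completed in \cite{Wan3}. It concerns a smooth affine variety, an overconvergent $\sigma$-module $\phi$, and a $\sigma$-module $\rho$ of rank one which is the slope zero part of an overconvergent $\sigma$-module that is ordinary at the slope zero side. It asserts that the $L(\phi\otimes\rho^k,s)$, for $k$ in a residue class modulo $q-1$, form a strong family of meromorphic functions. In particular they are quotients of entire series whose Newton polygons have a common lower bound with slopes tending to infinity. This gives both assertions in that situation.

We recall the standard reduction to it (cf. \cite[Section 7]{Wan2}). By induction on the dimension and multiplicativity of $L$-functions in a stratification, we may shrink $X$. We may also make a totally ramified extension of $K$, so that a uniformizer $\pi$ has $v(\pi)<\gamma$. Let $X$ be affine, with weakly complete lift $A$ and completion $\widehat A$, and assume that all the modules involved are free. After rescaling its Frobenius, $N$ is given by a $\sigma$-module over $A$.

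On $M/U$ the operator $\pi^{-1}F$ has positive slopes, so it preserves a lattice at the generic point. After shrinking $X$ it preserves a free $\widehat A$-lattice. Let $e_1$ be a basis of $U$, and let $e_2,\dots,e_n$ be lifts of a basis of this lattice, multiplied by a large power of $\pi$. The Frobenius matrix of $M$ then has entries in $\widehat A$, and
\[ F(e_1)\equiv b e_1, \qquad F(e_j)\equiv 0 \quad (j\geq 2) \pmod \pi, \]
with $b$ a unit. These properties persist if we replace the $e_j$ by sufficiently close overconvergent sections. The Frobenius matrix then has entries in $\widehat A\cap A[1/p]=A$. The resulting $\sigma$-module is ordinary at the slope zero side, and its slope zero part gives $U$.
\end{proof}

\subsection{Weights}

The following theorem is due to Abe \cite{Abe} for curves, and to Abe--Esnault \cite{AE} and Kedlaya \cite{Kedlaya2} in general. It builds on the work of Lafforgue \cite{Lafforgue} and Deligne \cite{Deligne2}.

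\begin{theorem}\label{companions}
Let $E$ be an irreducible overconvergent $F$-isocrystal on $X$ with coefficients in $\Qbar_p$. A constant twist of $E$ has determinant of finite order. For this twist the following hold.
\begin{enumerate}
\item Every eigenvalue $\alpha$ of $F_x$, for $x\in X(\F_{q^m})$, is algebraic. It has absolute value $1$ at every place not above $p$, including the archimedean places.
\item There is a constant $C$ such that $|v'(\alpha)|\leq Cm$ for all such $\alpha$ and every valuation $v'$ of $\Qbar$ above $p$ with $v'(q)=1$.
\item For $\ell\neq p$ there is a lisse $\Qbar_\ell$-sheaf on $X$ with the same characteristic polynomials of Frobenius.
\end{enumerate}
\end{theorem}

Fix an embedding $\Qbar\subset\C$, and let $c$ be the automorphism of $\Qbar$ given by complex conjugation. For $t\in\Q$ we let $q^t\in\Qbar$ be the positive real power. If $\alpha\in\Qbar$ has complex absolute value $q^{t/2}$, then $\alpha\, c(\alpha)=q^t$, and so
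\begin{equation}\label{weight}
v(\alpha)+v(c(\alpha))=t.
\end{equation}

Over $\Qbar_p$, the object $U$ embeds in one of the irreducible overconvergent constituents of $M$. We replace $M$ by this constituent, keeping the same $\gamma$. We twist $M$ so that its determinant has finite order. We then twist it by $q^{w/2}$, with $w\in\Q$ chosen so that $U$ is again unit-root. The total twist is by a $p$-adic unit, so it does not change the slopes of any $L_k$. We also twist $N$ so that its determinant has finite order, which shifts the slopes of all the $L_k$ by the same constant. None of this affects Proposition \ref{uniform} or the statements to be proved.

\emph{From now on we use this normalization.} We let $C\geq 0$ be the constant of Theorem \ref{companions} for $N$. For $x\in X(\F_{q^m})$ we then have
\begin{equation}\label{conjugates}
v(u(x))=0,\qquad c(u(x))=\frac{q^{wm}}{u(x)},\qquad c\big(\Tr(F_x\mid N)\big)=\Tr(F_x\mid N^\vee),
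\end{equation}
and the traces on $N$ and $N^\vee$ have valuation at least $-Cm$. The coefficients of $L_k$ are algebraic. By the Euler product, the coefficient of $s^n$ has valuation at least $-Cn$. Applying $c$ to coefficients and using (\ref{conjugates}) gives
\begin{equation}\label{duality}
c\big(L(N\otimes U^{-k},s)\big)=L(N^\vee\otimes U^{k},q^{-kw}s).
\end{equation}

\subsection{Rationality and differential equations}

\begin{lemma}\label{equivalent}
For each $k\in\Z$ the following are equivalent.
\begin{enumerate}
\item $L_k$ has finitely many roots.
\item $L_k$ is rational.
\item $L_k$ satisfies a nontrivial algebraic differential equation over $\C_p(s)$.
\item The coefficients of $L_k$ lie in a finitely generated extension of $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two conditions are equivalent because $L_k$ is meromorphic, and (2) implies (3).

The implication from (3) to (4) holds for any power series $\sum b_ns^n$ in characteristic zero. Choose a differential equation of least order, and of least degree for that order. Its separant does not vanish on the series. By a lemma of Hurwitz (see \cite[Section 2]{DL}), there is then a nonzero polynomial $P$ such that, for large $n$, the product $P(n)b_n$ is a polynomial over $\Q$ in $b_0,\dots,b_{n-1}$ and the coefficients of the equation. So all the $b_n$ lie in the field generated by finitely many of them, the coefficients of the equation, and the coefficients of $P$.

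Assume (4). The coefficients of $L_k$ are algebraic, so they lie in a number field. By Theorem \ref{companions} and the Euler product, they are integral at all finite places not above $p$, and $L_k$ has positive radius of convergence at the remaining places. At the place $v$ it is meromorphic everywhere. The Borel--Dwork criterion \cite{Dwork1} says that such a series is rational.
\end{proof}

All four conditions are invariant under rescaling $s$, so the lemma does not depend on the normalization.

\section{Complex conjugation and a gap in the slopes}\label{section gap}

\begin{lemma}\label{power sums}
Let $f=\exp(\sum_{m\geq1} S(m)s^m/m)$ be meromorphic on $\C_p$. If $v(S(m))\geq\lambda m$ for all $m$, then every root of $f$ has slope at least $\lambda$.
\end{lemma}

\begin{proof}
The series $sf'/f=\sum S(m)s^m$ converges on the open disc $v(s)>-\lambda$. A root $\beta$ of slope less than $\lambda$ would give it a pole at the point $1/\beta$ of this disc.
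\end{proof}

For $k\geq 1$ define the \emph{moment $L$-function}
\[ L_k^{\mathrm{mom}}(s)=\exp\Big(\sum_{m\geq1}\frac{s^m}{m}\sum_{x\in X(\F_{q^m})}\Tr(F_x\mid N)\Tr(F_x^k\mid M)\Big). \]

\begin{lemma}\label{classical}
Let $k\geq1$ and let $\beta$ be a root of $L_k$ with $v(\beta)<k\gamma-C$. Then $\beta$ is a root of $L_k^{\mathrm{mom}}$. It is algebraic, and
\[ v(\beta)+v(c(\beta))\leq kw+2d. \]
\end{lemma}

\begin{proof}
Newton's identities give
\[ \Tr(F_x^k\mid M)=\sum_{i=1}^k(-1)^{i-1}\,i\,\Tr\big(F_x\mid \mathrm{Sym}^{k-i}M\otimes{\textstyle\bigwedge^i}M\big). \]
By Theorem \ref{companions}, it follows that $L_k^{\mathrm{mom}}(q^{-kw/2}s)$ is a product of integer powers of $L$-functions of lisse $\Qbar_\ell$-sheaves that are pure of weight zero. By Grothendieck's trace formula and Deligne's theorem \cite[3.3.4]{Deligne1}, it is rational, and its roots are Weil numbers of integer weights at most $2d$. So by (\ref{weight}) every root of $L_k^{\mathrm{mom}}$ is algebraic and satisfies the stated inequality.

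For $x\in X(\F_{q^m})$ we have $v(\Tr(F_x^k\mid M)-u(x)^k)\geq k\gamma m$. Lemma \ref{power sums} now shows that $L_k^{\mathrm{mom}}/L_k$ has no root of slope less than $k\gamma-C$. Hence $\beta$ is a root of $L_k^{\mathrm{mom}}$.
\end{proof}

\begin{proposition}\label{gap}
Let $k\geq 1$ and suppose that $L_k$ is rational. Then $L_k$ has no root $\beta$ with
\[ 2d+C<v(\beta)<k\gamma-C. \]
\end{proposition}

\begin{proof}
Since $L_k$ is rational and has algebraic coefficients, it lies in $\Qbar(s)$. Thus $c(L_k)$ is a rational function whose roots are the numbers $c(\beta)$, with $\beta$ a root of $L_k$. By (\ref{conjugates}),
\[ c(L_k)=\exp\Big(\sum_{m\geq1}\frac{s^m}{m}\,q^{kwm}\sum_{x\in X(\F_{q^m})}\Tr(F_x\mid N^\vee)\,u(x)^{-k}\Big). \]
Lemma \ref{power sums} gives $v(c(\beta))\geq kw-C$ for every root $\beta$ of $L_k$. If $v(\beta)<k\gamma-C$, then Lemma \ref{classical} gives
\[ v(\beta)\leq kw+2d-v(c(\beta))\leq 2d+C. \qedhere\]
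\end{proof}

\begin{remark}
Rationality is essential here. The automorphism $c$ is not $p$-adically continuous, so it need not respect the factorization of a function with infinitely many roots.
\end{remark}

\section{The universal $L$-function}\label{section universal}

\subsection{Two auxiliary results}

Let $R$ be a domain and let $f=\sum b_ns^n\in R[[s]]$. We say that $f$ is \emph{rational of degree at most $D$} if $Qf=P$ for polynomials $P,Q\in R[s]$ of degree at most $D$ with $Q\neq0$. For a tuple $\mathbf n=(n_0,\dots,n_D)$ of positive integers, put
\[ \Delta_{\mathbf n}(f)=\det\,(b_{n_i+j})_{0\leq i,j\leq D}. \]

\begin{lemma}\label{hankel}
The series $f$ is rational of degree at most $D$ if and only if $\Delta_{\mathbf n}(f)=0$ for all $\mathbf n$. In particular this property is preserved by every homomorphism from $R$ to a field.
\end{lemma}

\begin{proof}
Let $Q=\sum_{i=0}^DQ_is^i$. Then $Qf$ is a polynomial of degree at most $D$ exactly when $\sum_{j=0}^DQ_{D-j}b_{n+j}=0$ for all $n\geq1$. This linear system in $D+1$ unknowns has a nonzero solution if and only if all its minors of size $D+1$ vanish.
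\end{proof}

The second result is a consequence of the $p$-adic subspace theorem, due to Evertse \cite{Evertse} and to van der Poorten and Schlickewei \cite{PS}. It is the case of unit characteristic roots of their lower bound for nondegenerate linear recurrences.

\begin{theorem}\label{subspace}
Let $r\geq1$ and let $a_1,\dots,a_r,g_1,\dots,g_r$ be nonzero algebraic numbers. Assume that $v(g_i)=0$ for all $i$, and that $g_i/g_j$ is not a root of unity for $i\neq j$. Then for every $\epsilon>0$ and all sufficiently large $k$,
\[ v(a_1g_1^k+\dots+a_rg_r^k)<\epsilon k. \]
\end{theorem}

\subsection{From gaps to rationality}

The image of $u$ is a compact group of units in a finite extension of $\Q_p$. We write it as $\mu\times H$, where $\mu$ is finite and $H$ is a free $\Z_p$-module of finite rank. Accordingly we write $u=\zeta\cdot\ang{u}$, and we put $e=|\mu|$.

The values $\ang{u(x)}$ at Frobenius elements lie in $\Gamma=H\cap\Qbar^\times$. We regard $\Gamma$ as an abstract abelian group. It is torsion-free, so the group ring $\Qbar[\Gamma]$ is a domain. We write $[g]$ for the basis element attached to $g\in\Gamma$.

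\begin{definition}
For $a\in\Z/e\Z$ the \emph{universal $L$-function} is
\[ \mathbf L_a(s)=\exp\Big(\sum_{m\geq1}\mathbf S_a(m)\frac{s^m}{m}\Big)\in\Qbar[\Gamma][[s]], \]
where
\[ \mathbf S_a(m)=\sum_{x\in X(\F_{q^m})}\Tr(F_x\mid N)\,\zeta(x)^a\,[\ang{u(x)}]. \]
\end{definition}

We will use two kinds of specialization. For $k\equiv a\bmod e$, the homomorphism $[g]\mapsto g^k$ sends $\mathbf L_a$ to $L_k$. For a continuous character $\chi$ of $H$ of finite order, the homomorphism $[g]\mapsto\chi(g)$ sends $\mathbf L_a$ to the $L$-function of the twist of $N$ by the finite order character $\zeta^a\cdot(\chi\circ\ang u)$.

\begin{proposition}\label{universal}
Let $a\in\Z/e\Z$, $\lambda\in\R$ and $\epsilon>0$. Suppose that for infinitely many positive $k\equiv a\bmod e$, the function $L_k$ has no root with slope in $(\lambda,\epsilon k)$. Then $\mathbf L_a$ is rational of degree at most $D(\lambda)$.
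\end{proposition}

\begin{proof}
Put $D=D(\lambda)$, and let $\mathcal K$ be the given infinite set of exponents. For $k\in\mathcal K$ factor
\[ L_k=R_kE_k, \]
where $R_k$ is the product of the factors $(1-\beta s)^{-r_\beta}$ with $v(\beta)\leq\lambda$. By Proposition \ref{uniform}, $R_k$ is rational of degree at most $D$.

Every root of $E_k$ has slope at least $\epsilon k$. So the coefficient of $s^n$ in $E_k^{-1}$ has valuation at least $\epsilon kn$. The coefficient of $s^n$ in $L_k$ has valuation at least $-Cn$. It follows that the coefficients of $s^n$ in $L_k$ and in $R_k=L_kE_k^{-1}$ differ by an element of valuation at least $\epsilon k-Cn$, and that both have valuation at least $-Cn$.

Fix a tuple $\mathbf n=(n_0,\dots,n_D)$. By Lemma \ref{hankel} we have $\Delta_{\mathbf n}(R_k)=0$. Hence there is a constant $C_{\mathbf n}$, independent of $k$, with
\begin{equation}\label{small}
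v(\Delta_{\mathbf n}(L_k))\geq\epsilon k-C_{\mathbf n}\qquad\text{for all }k\in\mathcal K.
\end{equation}

Suppose that $\Delta_{\mathbf n}(\mathbf L_a)\neq0$. Write it as $\sum_{i=1}^ra_i[g_i]$, with distinct $g_i\in\Gamma$ and nonzero $a_i\in\Qbar$. Specializing gives
\[ \Delta_{\mathbf n}(L_k)=\sum_{i=1}^ra_ig_i^k\qquad\text{for all }k\equiv a\bmod e. \]
The $g_i$ are algebraic and have valuation zero. Their ratios are not roots of unity, since $\Gamma$ is torsion-free. By Theorem \ref{subspace}, the right side has valuation less than $\epsilon k/2$ for large $k$, which contradicts (\ref{small}). Thus $\Delta_{\mathbf n}(\mathbf L_a)=0$ for every $\mathbf n$, and Lemma \ref{hankel} completes the proof.
\end{proof}

\begin{corollary}\label{rational universal}
If $L_k$ is rational for infinitely many positive $k\equiv a\bmod e$, then $\mathbf L_a$ is rational.
\end{corollary}

\begin{proof}
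By Proposition \ref{gap}, the hypothesis of Proposition \ref{universal} holds with $\lambda=2d+C$ and $\epsilon=\gamma/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section curves}

In this section $X$ is a curve, with smooth compactification $\overline X$ of genus $g$. We have shown that rationality for infinitely many positive exponents makes some $\mathbf L_a$ rational. It remains to see that this cannot happen when the local monodromy is infinite. For this we specialize at characters of finite order and use ramification theory.

\begin{proposition}\label{conductors}
If $U$ has infinite local monodromy, then no $\mathbf L_a$ is rational.
\end{proposition}

\begin{proof}
Suppose that $\mathbf L_a$ is rational of degree at most $D$. Let $\mathcal N$ be an $\ell$-adic companion of $N$, as in Theorem \ref{companions}, and let $n$ be its rank. For a continuous character $\chi$ of $H$ of finite order, put
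\[ \mathcal N_\chi=\mathcal N\otimes\zeta^a\otimes(\chi\circ\ang u). \]
By Lemma \ref{hankel}, $L(\mathcal N_\chi,s)$ is rational of degree at most $D$. By the Grothendieck--Ogg--Shafarevich formula, the degree of its numerator minus the degree of its denominator is
\[ n\,(2g-2+|S|)+\sum_{P\in S}\Sw_P(\mathcal N_\chi), \]
where $S$ is the set of geometric points of $\overline X-X$. Therefore
\begin{equation}\label{swan bound}
\Sw_P(\mathcal N_\chi)\leq D+2n\qquad\text{for all $P\in S$ and all $\chi$.}
\end{equation}

Choose $P\in S$ whose inertia group $I$ has infinite image under $u$, and hence under $\ang u$. Let $t$ be an integer larger than $D+2n$ and larger than all the breaks of $\mathcal N\otimes\zeta^a$ at $P$. The local field of $X$ below $P$ has finite residue field. By local class field theory, the images of $I$ and of the upper ramification group $I^t$ in its abelianized Galois group are the group of units and the $t$-th higher unit group. So $\ang u(I^t)$ has finite index in $\ang u(I)$, and in particular it is nontrivial.

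Choose $\chi$ nontrivial on $\ang u(I^t)$. Then $I^t$ acts on $\mathcal N_\chi$ through a nontrivial scalar character. All breaks of $\mathcal N_\chi$ at $P$ are therefore at least $t$, and $\Sw_P(\mathcal N_\chi)\geq nt$. This contradicts (\ref{swan bound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication from (1) to (2) is the theorem of Crew and Tsuzuki. If (2) holds then each $N\otimes U^k$ is overconvergent and absolutely irreducible, so (3) follows from Theorem \ref{companions} and the trace formula. Clearly (3) implies (4).

Assume (4). By (\ref{duality}), after possibly replacing $N$ by $N^\vee$, we may assume that $L_k$ is rational for infinitely many positive $k$. Infinitely many of these lie in one class $a$ modulo $e$. By Corollary \ref{rational universal}, $\mathbf L_a$ is rational, and Proposition \ref{conductors} gives (1).

The last assertion follows from Lemma \ref{equivalent}.
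\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
If the conclusion failed for infinitely many positive $k$, then it would fail for infinitely many $k$ in one class $a$ modulo $e$. Proposition \ref{universal} would make $\mathbf L_a$ rational, contrary to Proposition \ref{conductors}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{any rank}]
Let $h$ be the rank of $V$. The slope of $\det V$ is smaller than all other slopes of $\bigwedge^hM$, so $\det V$ is geometric. By Theorem \ref{main} it suffices to show that $V$ is overconvergent if $\det V$ is, the converse being clear. In the convergent category, $V$ is the kernel of the map
\[ M\longrightarrow{\textstyle\bigwedge^{h+1}}M\otimes(\det V)^{-1} \]
given by the exterior product. If $\det V$ is overconvergent, then so are the source and the target. By Kedlaya's full faithfulness theorem \cite{Kedlaya1}, the map is a morphism of overconvergent $F$-isocrystals. Its kernel is therefore overconvergent.
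\end{proof}

\begin{remark}
By Lemma \ref{classical}, for $\epsilon<\gamma$ and large $k$ the roots found in Theorem \ref{slopes} are also roots of the rational functions $L_k^{\mathrm{mom}}$. So these classical $L$-functions have roots whose slopes tend to infinity with $k$ and are $o(k)$.
\end{remark}

\section{Varieties of any dimension}\label{section higher}

We now let $X$ have any dimension. In place of conductors we use the fact that, when $N$ is trivial and $a=0$, there is no cancellation in the sums $\mathbf S_a(m)$.

\begin{proposition}\label{positivity}
Let $N$ be trivial. If $\mathbf L_0$ is rational, then $U$ has finite geometric monodromy.
\end{proposition}

\begin{proof}
Write $Q\mathbf L_0=P$ with $P,Q\in\Qbar[\Gamma][s]$ and $Q\neq0$. There is a finitely generated subgroup $\Gamma_0\subset\Gamma$ such that $P$ and $Q$ have coefficients in $\Qbar[\Gamma_0]$. Taking logarithmic derivatives, we see that each $\mathbf S_0(m)$ lies in the fraction field of $\Qbar[\Gamma_0]$. Thus $b\,\mathbf S_0(m)\in\Qbar[\Gamma_0]$ for some nonzero $b\in\Qbar[\Gamma_0]$. Multiplication by $b$ is injective and respects the decomposition of $\Qbar[\Gamma]$ according to the cosets of $\Gamma_0$. It follows that
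\[ \mathbf S_0(m)=\sum_{x\in X(\F_{q^m})}[\ang{u(x)}]\ \in\ \Qbar[\Gamma_0]. \]
The coefficients in this sum are positive, so $\ang{u(x)}\in\Gamma_0$ for every $x$. In particular all the $\ang{u(x)}$ lie in one number field.

Let $Y$ be a smooth connected curve with a morphism to $X$. We view $Y$ over its field of constants and enlarge $K$ accordingly. The pullback $U_Y$ is geometric. For every multiple $k$ of $e$, the series $L(U_Y^k,s)$ has coefficients in a number field, so it is rational by Lemma \ref{equivalent}. By Theorem \ref{main}, $U_Y$ has finite local monodromy. Since $H$ is torsion-free, the restriction of $\ang u$ to $\pi_1(Y)$ is unramified on the compactification of $Y$. By class field theory and the finiteness of the class group, it factors through the Galois group of the field of constants.

It follows that the quantity
\[ \nu(x)=\frac{\log_p\ang{u(x)}}{m},\qquad x\in X(\F_{q^m}), \]
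which depends only on the closed point under $x$, is constant on the image of $Y$. Any two closed points of $X$ lie on an irreducible curve. Applying this to its normalization, we find that $\nu$ is constant on $X$. By the Chebotarev density theorem, $\log_p\ang u$ equals $\nu$ times the degree map $\pi_1(X)\to\widehat\Z\to\Z_p$. The logarithm is injective on $H$. Hence $\ang u$ is trivial on the geometric fundamental group, and the geometric monodromy of $U$ is contained in $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Take $e=|\mu|$ as in Section \ref{section universal}. It does not depend on $N$. The two cases exclude each other. Suppose that (ii) fails. By Lemma \ref{equivalent}, $L_k$ is rational for infinitely many $k\equiv a\bmod e$.

If infinitely many of these $k$ are positive, then $\mathbf L_a$ is rational of some degree $D$ by Corollary \ref{rational universal}. By Lemma \ref{hankel}, $L_k$ is then rational of degree at most $D$ for every integer $k\equiv a\bmod e$, which is (i). If infinitely many are negative, then (\ref{duality}) lets us apply the same argument to $N^\vee$ and $-a$. A second application of (\ref{duality}) gives (i) for $N$ and $a$.

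Finally let $N$ be trivial and $a=0$. In case (i), Corollary \ref{rational universal} and Proposition \ref{positivity} show that $U$ has finite geometric monodromy. Conversely, if the geometric monodromy is finite then $\ang u$ factors through the degree map. For $e\mid k$ the function $L(U^k,s)$ is then the zeta function of $X$ with its variable rescaled, and (i) holds.
\end{proof}

\end{document}
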